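\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\problembox}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{#1}\\ \textbf{Input:} #2\\ \textbf{Goal:} #3\end{minipage}}\par\medskip}

\title{Optimal Approximation in Consistent $k$-Center Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In consistent $k$-center clustering, points of a metric space are inserted and deleted one at a time, and we must maintain $k$ good centers while changing them as rarely as possible. The number of changes per update is called the \emph{recourse}. Constant recourse is known to be compatible with a constant approximation ratio, but the known ratios are far above the offline value of $2$. We determine the best ratio attainable with constant amortized recourse. Our results are the following:
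(1) for every $\eps>0$, a deterministic algorithm maintains a $(2+\eps)$-approximation with amortized recourse $O(\eps^{-1}\log\eps^{-1})$, independent of $k$, the number of points and the aspect ratio;
(2) every ratio below $2$ requires amortized recourse $\Omega(k)$, even on a line; and
(3) for committee selection with changing voters and failing candidates, the corresponding threshold is $3$.

\medskip\noindent\textbf{Keywords:} Consistent clustering, $k$-center, Recourse, Committee selection
\end{abstract}

\section{Introduction and Problem Statement}

We study how much clustering quality must be given up to keep a solution stable while its input changes. In the $k$-center problem, we choose $k$ representatives from a set of points so that the largest distance from a point to its nearest representative is small. The representatives may be facilities, cluster prototypes or members of a committee, and replacing one is often far more expensive than computing the replacement. This observation led to the model of \emph{consistent} clustering~\cite{LV17}, which charges an algorithm for the changes it makes to its solution.

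For a fixed input, the best polynomial-time ratio is $2$ unless $\mathrm{P}=\mathrm{NP}$~\cite{Gon85,HS85,HN79}. Under insertions and deletions, there are algorithms with ratio $2+\eps$~\cite{CGS18,BEF23}, but they do not control the number of changes. There are also algorithms that make a constant number of changes per update~\cite{LHG24,FS25,BCF25}, but their ratios are much larger. This leaves a basic question: can one algorithm have both the offline ratio and constant recourse? We first state the problem formally and then answer this question.

Let $(X,d)$ be a metric space and let $k$ be a positive integer. The set $P\subseteq X$ of \emph{active} points is initially empty, and each \emph{update} inserts or deletes one point. The \emph{covering radius} of a set $C$ is $\cov(C)=\max_{p\in P}d(p,C)$, where $d(p,C)=\min_{c\in C}d(p,c)$. We write $\opt$ for the infimum of $\cov(Z)$ over all $Z\subseteq X$ with $|Z|\le k$. Our own centers must be active points, so a deleted center has to leave the solution.

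An algorithm has \emph{amortized recourse} $R$ if, for every $t$, it adds at most $Rt$ elements to its solution during the first $t$ updates. The solution starts empty, so the same bound holds for removals.

\problembox{Consistent $k$-Center (CKC)}{A metric space, an integer $k$, and an online sequence of insertions and deletions.}{After every update, output $C\subseteq P$ with $|C|\le k$ and $\cov(C)\le\alpha\cdot\opt$, keeping both the ratio $\alpha$ and the recourse small.}

In our second problem the active points are \emph{voters}, and the representatives come from a separate set of \emph{candidates}. The \emph{score} of a committee is its covering radius.

\problembox{Consistent Committee Selection (CCS)}{A finite set of candidates in a metric space, an integer $k$, and an online sequence of updates. In each update a voter arrives, a voter leaves, or a candidate fails permanently. At least one candidate always survives.}{After every update, output at most $k$ surviving candidates whose score is within a factor $\alpha$ of the best such committee, keeping both $\alpha$ and the recourse small.}

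\subsection{Our Results}

Our main result is a deterministic algorithm for CKC with ratio $2+\eps$ and amortized recourse $O(\eps^{-1}\log\eps^{-1})$. A simple example shows that every ratio below $2$ forces recourse linear in $k$, whatever the running time. Thus $2$ is the threshold for constant amortized recourse. The same algorithm shows that the threshold for CCS is $3$. Table~\ref{tab:results} compares these bounds with earlier ones.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|l|}
\hline
\textbf{Problem} & \textbf{Ratio} & \textbf{Recourse} & \textbf{Reference}\\ \hline
CKC & $O(1)$ & $O(1)$, worst case & \cite{LHG24}\\
 & $50$ & $1$, worst case & \cite{FS25}\\
 & $8$ & $O(1)$, in expectation & \cite{BCF25}\\
 & $2+\eps$ & $O(\eps^{-1}\log\eps^{-1})$, amortized & Theorem~\ref{thm:main}\\
 & below $2$ & $\Omega(k)$, amortized & Theorem~\ref{thm:lower}\\ \hline
CCS & $3+\eps$ & $O(\eps^{-1}\log\eps^{-1})$, amortized & Theorem~\ref{thm:committee}\\
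 & below $3$ & $\Omega(k)$, amortized & Theorem~\ref{thm:lower}\\ \hline
\end{tabular}
\caption{Approximation ratio versus recourse.}
\label{tab:results}
\end{table}

We build on an idea that Sonar, Suri and Xue~\cite{SSX23} used for fault-tolerant committees. It is to let some centers fail and repair the solution greedily, while a set of mutually distant witnesses certifies its quality. Our algorithm causes the failures itself: it discards one or two centers that are too close to others and repairs the solution with farthest points. Small cells of interchangeable points, resembling those in~\cite{SSX23}, appear in the analysis. They show that few double failures can occur at a distance scale that has recently been approached from below, and this removes any dependence on the aspect ratio.

Our recourse bound is amortized, so a single update may change many centers. We do not determine the best ratio for constant \emph{worst-case} recourse, or whether $\eps$ can be removed. Our update time is polynomial, but we have not optimized it.

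\subsection{Related Work}

Farthest-point selection is due to Gonzalez~\cite{Gon85}. The doubling algorithm of Charikar et al.~\cite{CCFM04} handles insertions with ratio $8$ by merging nearby centers. Lattanzi and Vassilvitskii~\cite{LV17} introduced consistency as an objective. Fichtenberger et al.~\cite{FLNS21} obtained near-optimal consistency for $k$-median under insertions. They use the fact that when the optimum is very sensitive to $k$, most clusters are isolated and need not change. Our cell argument is in the same spirit.

The closest results are those with constant recourse under both insertions and deletions. \L\k{a}cki et al.~\cite{LHG24} gave the first one, using ranks on the points. Forster and Skarlatos~\cite{FS25} achieved worst-case recourse $1$ with ratio $50$, and ratio $6$ when only one kind of update occurs. Bhattacharya et al.~\cite{BCF25} obtained constant expected recourse with ratio $8$, and with ratio $20$ together with near-optimal update time. We know of no earlier constant-recourse algorithm whose ratio approaches $2$. The $(2+\eps)$-approximations of~\cite{CGS18,BEF23} keep a separate solution for each guess of the radius, so a change of guess may replace all $k$ centers.

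In the fault-tolerant model of~\cite{SSX23}, the voters are fixed and the committee faces one round of failures. We consider an unbounded sequence of changes. Kozma~\cite{Koz26} studies nested solutions for a fixed point set and shows that they cannot beat ratio $2$, even on a line.

\section{Lower Bounds in One Dimension}

The lower bounds come from sliding an interval of points back and forth. The example is elementary, and we include it to identify the ratios that we should aim for.

\begin{theorem}\label{thm:lower}
On the integer line, every algorithm for CKC with ratio below $2$, and every algorithm for CCS with ratio below $3$, has amortized recourse at least $k/2$.
\end{theorem}
\begin{proof}
For CKC, we alternate between the active sets $\{1,\dots,3k\}$ and $\{2,\dots,3k+1\}$. Each switch takes two updates. Both sets have $\opt=1$, and distances are integers, so the algorithm must achieve covering radius $1$. A center covers at most three points at that radius. Hence the solutions must be $\{2,5,\dots,3k-1\}$ and $\{3,6,\dots,3k\}$, respectively. These sets are disjoint, so each switch costs $k$ additions. Repeating the switch makes the initial insertions negligible.

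For CCS, let the candidates be $2,4,\dots,4k$, and alternate between the voter sets $\{1,3,\dots,4k-1\}$ and $\{3,5,\dots,4k+1\}$. The best score is $1$ and every score is odd, so the algorithm must achieve score $1$. This forces the disjoint committees $\{2,6,\dots,4k-2\}$ and $\{4,8,\dots,4k\}$, and again two updates cost $k$ additions.
\end{proof}

\section{Consistent Centers in General Metric Spaces}

We now turn to the upper bounds. If $k=1$, any active point is a $2$-approximation, and we keep it until it is deleted. We therefore assume $k\ge2$.

While $|P|\le k$ we use $C=P$. A \emph{phase} starts when an insertion raises $|P|$ to $k$, and it consists of all subsequent updates before the one that lowers $|P|$ to $k-1$. An update outside the phases costs at most one addition. It therefore suffices to describe and analyze a single phase, which starts with $C=P$ and $|C|=k$.

\subsection{The Algorithm}

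Fix $0<\eps\le1$, and set
\[
\gamma=\eps/5,\qquad r_j=(1+\gamma)^j\quad(j\in\mathbb Z),\qquad L=\bigl\lceil\log_{1+\gamma}(4/\gamma)\bigr\rceil=O\bigl(\eps^{-1}\log(2/\eps)\bigr).
\]
The choice of $L$ ensures that, for every $j$,
\begin{equation}\label{eq:gap}
r_j+4r_{j-L}\le r_{j+1}\qquad\text{and}\qquad 2r_{j-L}<r_{j-1}.
\end{equation}

Let $\sep(C)$ be the smallest distance between two centers. When $|C|=k$, the \emph{level} of $C$ is the integer $\ell$ with
\[
r_{\ell-1}\le\sep(C)<r_\ell .
\]
We call $C$ \emph{settled} if $\cov(C)<r_{\ell+1}$. The centers of a settled set, together with one farthest point, witness its quality.

\begin{lemma}\label{lem:ratio}
If $C$ is settled, then $\cov(C)\le(2+\eps)\opt$.
\end{lemma}
\begin{proof}
Assume $\cov(C)>0$, and let $p$ be an active point farthest from $C$. Since $\cov(C)<(1+\gamma)^2\sep(C)$, the $k+1$ points of $C\cup\{p\}$ have pairwise distances at least $\cov(C)/(1+\gamma)^2$. In any solution with at most $k$ centers, two of these points share a nearest center. Thus $\cov(C)\le2(1+\gamma)^2\opt\le(2+\eps)\opt$.
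\end{proof}

The algorithm adds centers in only one way. An \emph{addition} puts into $C$ a point of $P\setminus C$ that is farthest from $C$. Its \emph{length} is the distance of that point from $C$. If $C$ is empty, the point is arbitrary and the length is infinite. After an addition of length $\delta$, we have $\cov(C)\le\delta$.

Centers are ordered by age, that is, by the time at which they last entered $C$. A center is \emph{$i$-crowded} if an older center lies at distance less than $r_i$ from it. At level $\ell$, some center is $\ell$-crowded, and no center is $i$-crowded for $i<\ell$.

Besides $C$, the algorithm stores one integer $H$, which is set to $\ell-1$ at the start of the phase. Informally, $H$ is the highest level that has recently been cleared of crowded centers. Algorithm~\ref{alg:update} processes one update. Throughout, $\ell$ denotes the current level.

\begin{algorithm}[h]
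\caption{Processing an update within a phase}\label{alg:update}
\begin{algorithmic}[1]
\If{the update deleted a center}
  \State make one addition \label{line:repair}
\EndIf
\State $H\gets\max\{H,\ell-1\}$
\While{$C$ is not settled}
  \If{$\ell\le H$} \Comment{single swap at level $\ell$}
    \State remove one $\ell$-crowded center, then make one addition
  \Else \Comment{double swap at level $\ell$}
    \State remove two centers at distance less than $r_\ell$, then make two additions
  \EndIf
  \State $H\gets\max\{H,\ell-1\}$ \Comment{using the new level}
\EndWhile
\State $H\gets\min\{H,\ell+L\}$ \label{line:lower}
\end{algorithmic}
\end{algorithm}

A \emph{rest moment} is the start of the phase or the end of an update. At every rest moment, $C$ is settled and $\ell-1\le H\le\ell+L$. The \emph{starting level} of an update is the level at the preceding rest moment. Whenever the loop condition is tested, we have $H\ge\ell-1$. In particular, a double swap at level $\ell$ happens only when $H=\ell-1$.

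\begin{lemma}\label{lem:length}
In a swap at level $\ell$, the first addition has length at least $r_{\ell+1}$. If the second addition of a double swap has length less than $r_{\ell+1}$, then $C$ is settled after that swap.
\end{lemma}
\begin{proof}
Before the swap we have $\cov(C)\ge r_{\ell+1}$, and removing centers cannot decrease the covering radius. This proves the first statement.

Now suppose that the second addition has length $\delta<r_{\ell+1}$. Afterwards $\cov(C)\le\delta$, and the other centers have pairwise distances at least $r_{\ell-1}$. If $\delta\ge r_{\ell-1}$, the new level is at least $\ell$, so $C$ is settled. Otherwise $\sep(C)=\delta\ge\cov(C)$, and $C$ is settled again.
\end{proof}

We call an addition \emph{exceptional} if it is made in line~\ref{line:repair}, or if it is the second addition of a double swap at some level $\ell$ and has length less than $r_{\ell+1}$. By Lemma~\ref{lem:length}, each update makes at most two exceptional additions.

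In the next two subsections, we fix any finite initial part of the execution of the phase, and let $t$ be the number of updates that it has begun to process. We bound its number of swaps in terms of $t$. This also proves that the loop terminates.

\subsection{Counting Single Swaps}

Let $v_i$ be the number of $i$-crowded centers. We use the potential
\[
\Phi=\sum_{i\le H}v_i .
\]
The sum is finite, and it equals $0$ at the start of the phase. Removing a center increases no $v_i$. A newly added center is the youngest, so it does not make any other center crowded. Hence an addition of length $\delta$ increases $v_i$ by one if $r_i>\delta$, and leaves $v_i$ unchanged otherwise.

\begin{lemma}\label{lem:single}
There are at most $2(L+1)t$ single swaps.
\end{lemma}
\begin{proof}
Raising $H$ to $\ell-1$ adds only zero terms to $\Phi$, and lowering $H$ cannot increase $\Phi$.

Consider a single swap at level $\ell\le H$. The removed center is $i$-crowded for all $i\ge\ell$, so its removal decreases each of these $v_i$ by at least one. The addition has length at least $r_{\ell+1}$, so it can increase $v_i$, by one, only for $i>\ell+1$. Thus $v_\ell$ decreases and no $v_i$ increases. Consequently, $\Phi$ drops by at least one.

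In a double swap at level $\ell=H+1$, an addition that is not exceptional has length at least $r_{\ell+1}$ and does not affect $\Phi$.

It remains to consider an exceptional addition, say of length $\delta$. Let $\ell_0$ be the starting level of the update if the addition is made in line~\ref{line:repair}, and the level of the double swap otherwise. In both cases $H\le\ell_0+L$, and the centers already present have pairwise distances at least $r_{\ell_0-1}$. There are two cases.
\begin{itemize}
\item Suppose $\delta\ge r_{\ell_0-1}$. The new center contributes to $\Phi$ only at indices between $\ell_0$ and $H$, and there are at most $L+1$ of these.
\item Suppose $\delta<r_{\ell_0-1}$. Then $\sep(C)=\delta\ge\cov(C)$ after the addition, so $C$ is settled and no further swap occurs in this update. Let $\ell$ be the new level. After line~\ref{line:lower}, the new center contributes only at indices between $\ell$ and $H\le\ell+L$.
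\end{itemize}
In both cases the net increase of $\Phi$ is at most $L+1$, where in the second case we count the addition together with line~\ref{line:lower}. There are at most $2t$ exceptional additions and $\Phi\ge0$, so the lemma follows.
\end{proof}

\subsection{Counting Double Swaps}

The potential $\Phi$ cannot pay for double swaps, because they occur above $H$. We bound them by looking back to a time when the covering radius was much smaller.

Fix a level $j$. A rest moment is \emph{$j$-low} if it is the start of the phase or its level is less than $j-L$. At such a moment,
\begin{equation}\label{eq:low}
\cov(C)\le r_{j-L}.
\end{equation}
Indeed, either $\cov(C)=0$ or $\cov(C)<r_{\ell+1}\le r_{j-L}$. The $j$-low moments cut the execution into \emph{$j$-episodes}, each of which starts at a $j$-low moment. A $j$-episode is \emph{busy} if it contains a double swap at level $j$. Its \emph{span} is the time from the beginning of its first such swap to the beginning of its last one.

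\begin{lemma}\label{lem:span}
In a busy $j$-episode, every rest moment before the end of the span has level at most $j$. Moreover, $H=j-1$ throughout the span.
\end{lemma}
\begin{proof}
The value of $H$ decreases only in line~\ref{line:lower}, where it becomes $\ell+L$. If this new value is less than $j$, then the resulting rest moment is $j$-low and the episode ends. So within the episode, once $H\ge j$ it stays at least $j$, and once $H\ge j-1$ it stays at least $j-1$.

Every double swap at level $j$ begins with $H=j-1$. It follows that $H\le j-1$ until the span ends, and $H=j-1$ during the span. Finally, the level at a rest moment is at most $H+1$.
\end{proof}

We next define the \emph{cells} of a $j$-episode. At its start, we partition the active points into $k$ cells by assigning each point to a nearest center. Each point inserted later forms a new cell by itself, even if it had been active at some earlier time. A cell is \emph{occupied} if it contains a center and \emph{vacant} otherwise. In particular, a cell whose points have all been deleted is vacant.

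\begin{lemma}\label{lem:cells}
Suppose a double swap at level $j$ is about to begin during the $u$-th update of a $j$-episode. Then:
\begin{enumerate}
\item[(i)] the centers lie in distinct cells, and at most $u$ cells are vacant;
\item[(ii)] the union of the two cells containing the centers to be removed has diameter less than $r_{j+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:low}, every cell has diameter at most $2r_{j-L}$. By~\eqref{eq:gap}, this is less than $r_{j-1}\le\sep(C)$. Hence the $k$ centers occupy $k$ distinct cells. There are at most $k+u$ cells in total, which gives (i). The two centers to be removed are at distance less than $r_j$. So the union of their cells has diameter less than $r_j+4r_{j-L}\le r_{j+1}$, which gives (ii).
\end{proof}

The following lemma is the core of the analysis. A double swap vacates two nearby cells, and additions of length at least $r_{j+1}$ can never occupy both again. Since few cells are vacant, this cannot happen often.

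\begin{lemma}\label{lem:episode}
Consider a busy $j$-episode whose span ends during its $u$-th update. Let $b$ be the number of additions of length less than $r_{j+1}$ made during the span. Then the episode contains at most $1+u+2b$ double swaps at level $j$.
\end{lemma}
\begin{proof}
Call a center \emph{marked} if it last entered $C$ through one of these $b$ additions. During the span we build a family $\mathcal M$ of pairwise disjoint pairs of cells, starting from $\mathcal M=\emptyset$. We maintain the following invariant:
\begin{quote}
If two unmarked centers are at distance less than $r_{j+1}$, then neither of them lies in a cell of a pair in $\mathcal M$.
\end{quote}
Removals preserve the invariant. So do additions: the new center is either marked, or at distance at least $r_{j+1}$ from all other centers.

Consider a double swap at level $j$ other than the last one. If it removes a marked center, we charge it to the addition that created that center. At most $b$ swaps are charged in this way. Otherwise, it removes two unmarked centers at distance less than $r_j$. Their cells are distinct by Lemma~\ref{lem:cells}(i), and by the invariant neither cell appears in $\mathcal M$. Immediately after the two removals, we put this pair of cells into $\mathcal M$. Both cells are vacant at that time, so the invariant still holds.

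Now consider the end of the span, just before the last double swap at level $j$. If both cells of a pair in $\mathcal M$ are occupied, then their centers are at distance less than $r_{j+1}$ by Lemma~\ref{lem:cells}(ii). The invariant shows that one of these centers is marked. Thus every pair in $\mathcal M$ contains a vacant cell or a marked center. The pairs are disjoint, so Lemma~\ref{lem:cells}(i) gives $|\mathcal M|\le u+b$.

The number of double swaps at level $j$ is therefore at most $1+b+|\mathcal M|\le1+u+2b$.
\end{proof}

We would like to sum this bound over all levels and episodes. However, one update can be the first update of $j$-episodes for arbitrarily many levels $j$. The next lemma handles this case. Call a double swap a \emph{jump} if its level exceeds the starting level of its update by more than $L$.

\begin{lemma}\label{lem:jump}
After a jump, $C$ is settled. In particular, each update contains at most one jump.
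\end{lemma}
\begin{proof}
Let $j$ be the level of the jump. The update starts at a $j$-low moment, so it is the first update of a $j$-episode. By Lemma~\ref{lem:cells}(i), at most one cell is vacant before the jump. Let $K$ and $K'$ be the cells of the two removed centers.

If the second addition has length less than $r_{j+1}$, we are done by Lemma~\ref{lem:length}. Otherwise both additions have length at least $r_{j+1}$, and the new level is at least $j$. Each new center then enters a vacant cell. By Lemma~\ref{lem:cells}(ii), they cannot both enter $K\cup K'$. So one enters $K\cup K'$, and the other enters the cell that was vacant before the jump.

Now all cells other than $K$ and $K'$ are occupied, and $K\cup K'$ contains a center. Each of these sets has diameter less than $r_{j+1}$. Hence $\cov(C)<r_{j+1}$, and $C$ is settled.
\end{proof}

\begin{lemma}\label{lem:double}
There are at most $(8L+13)t$ double swaps.
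\end{lemma}
\begin{proof}
For a busy $j$-episode $E$, let $u_E$ and $b_E$ be the quantities in Lemma~\ref{lem:episode}. Let $w_E$ be the number of updates, among its first $u_E$, whose starting level lies in $[j-L,j]$.

By Lemma~\ref{lem:span}, all these $u_E$ updates have starting level at most $j$. All except the first start at a moment that is not $j$-low, so their starting level is at least $j-L$. Thus $w_E\ge u_E-1$.

If $w_E=0$, then $u_E=1$ and this update has starting level less than $j-L$. Every double swap at level $j$ in $E$ is then a jump. By Lemma~\ref{lem:jump}, all such episodes together contribute at most $t$ double swaps.

If $w_E\ge1$, then $1+u_E\le w_E+2\le4w_E$. By Lemma~\ref{lem:episode}, the episode contributes at most $4w_E+2b_E$ double swaps at level $j$. We bound the two terms separately, summing over the busy episodes of all levels.
\begin{itemize}
\item An update is counted in $w_E$ for at most $L+1$ levels $j$, and in only one episode of each level. Hence $\sum_E w_E\le(L+1)t$.
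\item The spans are pairwise disjoint: spans of the same level lie in different episodes, and spans of different levels have different values of $H$ by Lemma~\ref{lem:span}. During the span of a $j$-episode we have $H=j-1$, so every double swap there has level $j$. By Lemma~\ref{lem:length}, an addition counted in $b_E$ is therefore exceptional or part of a single swap. Lemma~\ref{lem:single} now gives $\sum_E b_E\le2t+2(L+1)t$.
\end{itemize}
The total is at most $t+4(L+1)t+2(2L+4)t=(8L+13)t$.
\end{proof}

Line~\ref{line:repair} makes at most $t$ additions, each single swap makes one, and each double swap makes two. By Lemmas~\ref{lem:single} and~\ref{lem:double}, the number of additions is at most
\[
t+2(L+1)t+2(8L+13)t=(18L+29)t .
\]
This bound can be summed over the phases and the updates between them. Every update in a phase ends with a settled set, so Lemma~\ref{lem:ratio} gives the approximation ratio. Each step can be implemented by scanning the distances between active points and centers. We have proved the following result.

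\begin{theorem}\label{thm:main}
For every $0<\eps\le1$, there is a deterministic algorithm for CKC in arbitrary metric spaces with ratio $2+\eps$ and amortized recourse $O(\eps^{-1}\log(2/\eps))$. It uses $O(nk\,\eps^{-1}\log(2/\eps))$ amortized distance evaluations per update, where $n$ is the largest number of simultaneously active points.
\end{theorem}

The algorithm is deterministic, so these guarantees also hold when the updates are chosen in response to its output.

\subsection{Consistent Committee Selection}

Finally, we apply Theorem~\ref{thm:main} to CCS. We run the algorithm on the voters and use its centers $C$ as witnesses. Each witness selects its nearest surviving candidate, with ties broken by a fixed order. The committee $T$ consists of the selected candidates, so $|T|\le k$.

\begin{lemma}\label{lem:score}
The score of $T$ is at most $(3+\eps)\sigma^*$, where $\sigma^*$ is the best score of a committee of at most $k$ surviving candidates.
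\end{lemma}
\begin{proof}
The definition of $\opt$ allows centers anywhere in $X$, so $\opt\le\sigma^*$. By Theorem~\ref{thm:main}, every voter is within $(2+\eps)\sigma^*$ of a witness. A witness is itself a voter, so its nearest surviving candidate is within $\sigma^*$ of it. The lemma follows from the triangle inequality.
\end{proof}

To bound the recourse, let $R$ be the amortized recourse in Theorem~\ref{thm:main}, and consider the first $t$ updates. A witness changes its selection only when the selected candidate fails. So a candidate leaves $T$ only when it fails, or when a witness that selected it leaves $C$. Each such event removes at most one candidate, and there are at most $t+Rt$ of them. The number of additions to $T$ equals the number of removals plus the current size of $T$, and $|T|\le|C|\le t$. Hence there are at most $(R+2)t$ additions. Together with Lemma~\ref{lem:score}, this gives our last result.

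\begin{theorem}\label{thm:committee}
For every $0<\eps\le1$, there is a deterministic polynomial-time algorithm for CCS in arbitrary metric spaces with ratio $3+\eps$ and amortized recourse $O(\eps^{-1}\log(2/\eps))$.
\end{theorem}

\end{document}
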